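\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\nbf}{\mathbf n}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\eps}{\varepsilon}

\title[Standard $hp$-adaptive strategies and exponential convergence]{Standard $\boldsymbol{\lowercase{hp}}$-adaptive strategies for second- and fourth-order problems need not converge exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
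\noindent
We prove that widely used $hp$-adaptive finite element strategies can fail to converge exponentially, even when the solution is an entire function.
For the Poisson and biharmonic problems in dimension $d=2,3$, we construct loads for which the error prediction strategy of Melenk and Wohlmuth has an error of order $\exp(-\Theta(\log^3N))$ with $N$ degrees of freedom, while a single element gives $\exp(-cN^{3/d})$.
Exponential convergence fails in the same way for a general class of rules that base the $hp$-decision on $o(p)$ Legendre modes near the current degree, and it fails for a Baire-generic entire load depending on one coordinate.
An exact error estimator does not prevent this.
In the opposite direction, the unmodified Melenk--Wohlmuth rule, driven by exact local approximation errors, converges exponentially in one dimension and for planar harmonic functions with point singularities.

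\medskip\noindent
\textbf{AMS subject classification}: 65N12, 65N30, 65N50.

\medskip\noindent
\textbf{Keywords}: $hp$-adaptivity; exponential convergence; smoothness estimation; error prediction; fourth-order PDEs; a posteriori error analysis.
\end{abstract}
\maketitle

\section{Introduction}

The main reason for using $hp$-finite elements is exponential convergence.
For second-order elliptic problems with analytic data, meshes designed a priori give an error of order $\exp(-bN^{1/3})$ on polygons~\cite{GuoBabuska} and $\exp(-bN^{1/5})$ on polyhedra~\cite{SSW}, where $N$ counts the degrees of freedom.
An adaptive algorithm is meant to achieve such rates without this design.
Besides an error estimator, it needs a rule that decides whether a marked element is split or has its degree raised.

Many rules have been proposed; see the comparison~\cite{MM}.
They compare errors at consecutive degrees~\cite{GuiBabuska}, compare the indicator with a prediction~\cite{MW}, fit the decay of Legendre coefficients~\cite{Mav,HS,EM}, or let candidate refinements compete~\cite{DH,DESV,BSW}.
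Exponential convergence is routinely observed in experiments.
For the biharmonic problem, Dong, Mascotto and Sutton~\cite{DMS} derived a residual estimator whose efficiency deteriorates only algebraically in~$p$, so that it decays exponentially whenever the error does.
They used it with a variant of the rule of~\cite{MW}.
Further $hp$-estimates for this problem are given in~\cite{DEW}.

The theory of the adaptive loop is much less complete.
Convergence without $hp$-rates is shown in~\cite{DH,BD}, and optimal algebraic rates for $h$-refinement at fixed degree, with conditionally $p$-robust constants, in~\cite{CDGV}.
Canuto, Nochetto, Stevenson and Verani~\cite{CNSV} obtained optimality for a different kind of algorithm, which repeatedly coarsens by Binev's method~\cite{Binev}.
They also exhibited a univariate polynomial of degree $p$ on which a greedy rule spends $p^2$ degrees of freedom.
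This is the closest precedent for our work, and we borrow from it the idea of misleading a rule through orthogonality.
A quadratic overhead is still compatible with exponential convergence, however.
To our knowledge, it has remained open whether the standard rules converge exponentially for analytic solutions.

The difficulty in refuting this is that a few wrong decisions are harmless.
A rule has to be misled at infinitely many levels, on exponentially many elements, by a single analytic function.
Moreover, the argument must survive the coupling of neighbouring indicators and the closure of the mesh.

This paper answers the question in the negative in two and three dimensions, and identifies cases where the answer is positive.
\begin{enumerate}
\item We define the \emph{horizon} of a rule, roughly the number of Legendre modes needed to make it split an element.
Error prediction, error ratios, fits to the last few coefficients and one-step competition all have bounded horizon.
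For every such rule with maximum marking, there is an entire load for which
\[
\|u-u_\ell\|\ge\exp(-C\log^3N_\ell)\quad\text{at every adaptive step }\ell ,
\]
although one element gives the error $\exp(-cN^{3/d})$.
No rate $\exp(-bN^\alpha)$ can be guaranteed unless the horizon is proportional to the degree (Theorem~\ref{thm:general}).
The failure is generic in the sense of Baire among entire loads depending on one coordinate (Corollary~\ref{cor:baire}).
\item For the Melenk--Wohlmuth algorithm with mean value, maximum or D\"orfler marking, we determine the entire adaptive sequence for such a load, and obtain matching upper and lower bounds (Theorem~\ref{thm:MW}).
\item Scale invariant rules that inspect all the coefficients can converge only algebraically for a polynomial solution (Proposition~\ref{prop:scale}).
\item With exact local approximation errors as indicators, the Melenk--Wohlmuth rule converges exponentially in one dimension and for planar harmonic functions with point singularities (Theorem~\ref{thm:positive}).
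The solution of the L-shaped benchmark of~\cite{DMS} is such a function.
\end{enumerate}
The mechanism behind both sides is the same.
The rule errs near the zeros of high derivatives of the solution.
Isolated zeros cost polynomially many elements in $\log(1/\text{error})$, whereas zeros along lines or planes can cost more than any such power.

The lower bounds concern actual Galerkin solutions.
They cover conforming methods and the $\mathcal C^0$ interior penalty method with the estimator of~\cite{DMS}.
We use isotropic refinement of squares and cubes, without coarsening.
We do not treat the fully discontinuous scheme of~\cite{DMS} or the coarsening step in its experiments.
In two dimensions, the positive result concerns idealised indicators only.

\paragraph*{\textbf{Outline of the paper.}}
Section~\ref{sec:setting} describes the problems and algorithms.
Section~\ref{sec:technical} contains $hp$-explicit estimates for the indicators.
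The lower bounds are proved in Section~\ref{sec:lower} and the positive result in Section~\ref{sec:positive}.
Section~\ref{sec:conclusions} concludes.

\paragraph*{\textbf{Notation.}}
We write $\|\cdot\|_D$ for the $L^2(D)$ norm, $D^m$ for the gradient ($m=1$) or the Hessian ($m=2$), and $\jump{\cdot}$ and $\{\cdot\}$ for jumps and averages.
The Legendre polynomials $P_j$ are normalised by $P_j(1)=1$.
The constants $c,C>0$ may change from line to line and never depend on the mesh, the degrees or the adaptive step.
We write $A\asymp B$ if $cB\le A\le CB$.

\section{The model problems and the adaptive algorithms}\label{sec:setting}

\subsection{The model problems}
Let $\Omega=(0,1)^d$ with $d\in\{2,3\}$, let $m\in\{1,2\}$, and let $\Gamma$ consist of the faces $x_1=0$ and $x_1=1$.
With $V:=\{v\in H^m(\Omega):\partial_1^iv=0\text{ on }\Gamma\text{ for }i<m\}$, we seek $u\in V$ such that
\begin{equation}\label{eq:pde}
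\int_\Omega D^mu:D^mv=\int_\Omega fv\qquad\forall v\in V .
\end{equation}
This is the Poisson problem for $m=1$.
For $m=2$ it is the biharmonic problem, clamped on $\Gamma$ and free elsewhere.

Our loads are real entire functions of $x:=x_1$.
Let $g$ be the entire function such that $(-1)^mg^{(m)}=f$ and $g$ is orthogonal to $\PP_{m-1}$ on $(0,1)$.
Integration by parts shows that $u$ is a function of $x$, with $u^{(m)}=g$.

\subsection{Meshes, methods and estimators}
A mesh $\T$ is a partition of $\Omega$ into dyadic cubes $K$ of side $h_K$, with degrees $p_K\ge2m-1$.
The levels of face neighbours differ by at most one.
We call $q_K:=p_K-m$ the \emph{reduced degree}.
The local spaces are either all $\PP_{p_K}$ or all $\mathbb Q_{p_K}$, and $N\ge\#\T$ denotes the sum of their dimensions.
On a face $F$, $h_F$ is the smaller side and $p_F$ the larger degree of the adjacent cubes.
The error is measured by $\|v\|^2:=\sum_K\|D^mv\|_K^2$.

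We consider three choices of the discrete solution $u_\T$ and the indicators $\eta_K$.

\smallskip\noindent
\textbf{(M1)} The Galerkin method in the space of all piecewise polynomials belonging to $V$, with the exact local errors $\eta_K:=\|D^m(u-u_\T)\|_K$.

\smallskip\noindent
\textbf{(M2)} The same method with the residual indicators
\[
\eta_K^2:=\Big(\frac{h_K}{p_K}\Big)^{2m}\|f-(-\Delta)^mu_\T\|_K^2+\frac12\sum_{F\subset\partial K\cap\Omega}R_F^2 .
\]
Here $R_F^2=\frac{h_F}{p_F}\|\jump{\nbf\cdot\nabla u_\T}\|_F^2$ if $m=1$, and
\[
R_F^2=\frac{h_F}{p_F}\|\jump{(D^2u_\T)\nbf}\|_F^2+\Big(\frac{h_F}{p_F}\Big)^3\|\jump{\nbf\cdot\nabla\Delta u_\T}\|_F^2\qquad\text{if }m=2 .
\]
The residuals of the natural boundary conditions vanish in all our examples and are omitted.

\smallskip\noindent
\textbf{(M3)} For $m=2$, the $\mathcal C^0$ interior penalty method~\cite{BS}.
It uses the continuous piecewise polynomials vanishing on $\Gamma$ and the form
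\[
\sum_K\int_KD^2w:D^2v+\sum_F\int_F\Big(\tau\jump{\nabla w}\cdot\jump{\nabla v}-\{(D^2w)\nbf\}\cdot\jump{\nabla v}-\{(D^2v)\nbf\}\cdot\jump{\nabla w}\Big).
\]
The sum runs over the interior faces and those on $\Gamma$, and $\tau=c_\tau p_F^2/h_F$.
The indicators are those of~\cite[Definition~4.1]{DMS}: on these faces one adds the terms $p_F\tau\|\jump{\nabla u_\T}\|_F^2$ and $\frac{h_F}{p_F}\|\jump{(D^2u_\T)\mathbf t}\|_F^2$ to (M2), with weight $\frac12$ on interior faces.
Here $\mathbf t$ stands for the tangential directions.
We take $c_\tau$ sufficiently large, and always use (M3) with the degree smoothing described next.

\subsection{The adaptive loop}\label{sec:loop}
Starting from a uniform mesh with a uniform degree, step $\ell$ computes $u_\ell$ and the indicators on $\T_\ell$, and continues as follows.
\begin{enumerate}
\item \emph{Mark.} Unless stated otherwise, we use maximum marking: $K$ is marked if $\eta_K\ge\sigma\max_{K'}\eta_{K'}$, where $\sigma\in(0,1]$.
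\item \emph{Decide.} A rule either splits a marked cube into $2^d$ children of the same degree ($h$-refinement), or raises its degree by one ($p$-refinement).
\item \emph{Close.} As few further cubes as possible are split to restore the level condition.
They are treated as if the rule had split them.
No cube is split twice in a step.
\item \emph{Smooth (optional).} Degrees are raised as little as possible so that they differ by at most one across each face.
\end{enumerate}

The \emph{Melenk--Wohlmuth rule}~\cite{MW} has parameters $\gamma_h>1$ and $\gamma_p\in(0,1)$, and stores a predicted squared indicator $\pi_K$ on each cube.
A marked cube is split if $\eta_K^2\ge\pi_K$ and is $p$-refined otherwise.
The new predictions are
\begin{equation}\label{eq:MW}
\pi_{K'}:=\gamma_h2^{-d}4^{-(q_K+1)}\eta_K^2\ \text{ on the children }K',\qquad \pi_K:=\gamma_p\eta_K^2\ \text{ after $p$-refinement}.
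\end{equation}
All other predictions are kept.
For $m=2$, these are the formulas used in~\cite{DMS}.

A mesh is \emph{layered} if there is a dyadic partition of $(0,1)$ into intervals $I$ such that each \emph{slab} $I\times(0,1)^{d-1}$ is tiled by cubes of side $|I|$ and of one degree $p_I$.
We identify the slab with $I$.
We shall see that, on a layered mesh, $u_\T$ depends only on $x$, and the cubes of a slab have the same indicator $\eta_I$.
We assume that the rule treats these cubes alike, as does any deterministic rule based on the present and past local data of a cube.
Then all the meshes $\T_\ell$ are layered.

\section{$hp$-explicit estimates on layered meshes}\label{sec:technical}

Fix a layered mesh.
Let $a_j(I)$ be the Legendre coefficients of $g$ on $I$, let $\Pi$ be the $L^2$ projection onto polynomials of degree $q_I$ on each $I$, and set $e:=g-\Pi g$.
With $\mu=0$ for (M1) and $\mu=m$ for (M2) and (M3), define the \emph{local part} of the indicator by
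\begin{equation}\label{eq:rho}
\rho_I:=|I|^{\frac{d-1}2}\Big(\frac{|I|}{p_I}\Big)^{\mu}\|e^{(\mu)}\|_I,\qquad \rmax:=\max_I\rho_I .
\end{equation}
It depends only on $g|_I$ and $p_I$.
Our aim is to show that it governs the algorithm at high degrees.

\begin{lem}[Reduction to one dimension]\label{lem:1d}
The conforming Galerkin solution depends only on $x$ and satisfies $u_\T^{(m)}=\Pi g$.
\end{lem}
\begin{proof}
Let $w(x)$ vanish to order $m$ at $0$ and satisfy $w^{(m)}=\Pi g$.
Since $q_I\ge m-1$, the derivatives of $u-w$ of order less than $m$ vanish at every node.
Thus $w$ belongs to the discrete space.
For discrete $v$, we have $\int_\Omega D^m(u-w):D^mv=\int_\Omega e\,\partial_1^mv=0$, because $\partial_1^mv$ has degree at most $q_I$ in $x$ on the slab~$I$.
\end{proof}

\begin{lem}[Endpoint values]\label{lem:trace}
At either endpoint $z$ of $I$,
\[
|(e|_I)^{(i)}(z)|\le C\big(|I|/p_I^2\big)^{m-i-\frac12}\|e^{(m)}\|_I,\qquad 0\le i<m .
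\]
\end{lem}
\begin{proof}
By scaling and symmetry, take $I=(-1,1)$ and $z=1$, and write $p=p_I$.
With $\nu=\lfloor(p+3-2m)/2\rfloor\asymp p$, define polynomials $\psi$ and $\chi$ by
\[
\psi(\cos\vartheta):=\Big(\frac{\sin(\nu\vartheta/2)}{\nu\sin(\vartheta/2)}\Big)^4,\qquad\chi(\xi):=\Big(\frac{1+\xi}2\Big)^m\psi(\xi).
\]
Then $\deg\chi\le p+1-m$, $\chi(1)=1$ and $|\chi(\xi)|\le C(1+p^2(1-\xi))^{-2}$.
Hence $\|\chi\|_I\le Cp^{-1}$ and $\|(\xi-1)\chi\|_I\le Cp^{-3}$, and Markov's inequality gives $|\chi'(1)|\le Cp^2$.

Recall that $e\perp\PP_{p-m}$, and integrate by parts.
If $m=1$, then $e(1)=\int e'\chi$.
If $m=2$, set $\phi:=(\xi-1)\chi$; then $e(1)=-\int e''\phi$ and $e'(1)=\int e''(\chi-\chi'(1)\phi)$.
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{prop}[The local part dominates]\label{prop:dom}
For \textup{(M1)} and \textup{(M2)},
\begin{equation}\label{eq:dom1}
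\rho_I^2\le\eta_I^2\le\rho_I^2+Cp_I^{-1}\max_J\rho_J^2,
\end{equation}
where $J$ runs over $I$ and its neighbours.
For all three methods and each $\delta>0$, there is $p_*$ such that
\begin{equation}\label{eq:dom2}
\eta_I\ge\rho_I-\delta\rmax\quad\text{for all }I,\qquad\eta_I\le\rho_I+\delta\rmax\quad\text{if }p_I\ge p_* ,
\end{equation}
provided that, in \textup{(M3)}, $c_\tau$ is large enough in terms of $\delta$.
\end{prop}
\begin{proof}
For (M1), Lemma~\ref{lem:1d} gives $\eta_I=\rho_I$.
For (M2), the element residual equals $\rho_I$, and faces parallel to the $x$-axis contribute nothing.
Since neighbouring slabs have comparable widths, a node $z$ contributes at most
\[
C|I|^{d-1}\sum_{i<m}(h_F/p_F)^{2i+1}|\jump{e^{(i)}}(z)|^2 .
\]
By Lemma~\ref{lem:trace} and $p_F\ge p_J$, this is at most $Cp_F^{-1}\max_J\rho_J^2$.
This proves~\eqref{eq:dom1}, and hence~\eqref{eq:dom2} for these two methods.

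Consider (M3).
Extend functions by zero outside $(0,1)$.
For each node $z\in[0,1]$, let $j_z(v):=v'(z^+)-v'(z^-)$.
Let $\ell_z$ be the piecewise polynomial of degrees $q_I$ such that $\int\ell_zv=\{v\}(z)$ for every piecewise polynomial $v$ of these degrees; averages are one-sided at $0$ and $1$.
Write $h$ and $p$ for the width and degree of a slab adjacent to $z$.
Because of smoothing, the choice of slab affects only constants.
The Legendre expansion of $\ell_z$ and Markov's inequalities in $L^\infty$ and $L^2$ give, on the adjacent intervals,
\begin{equation}\label{eq:lift}
|\ell_z|\le Cp^2h^{-1},\qquad|\ell_z'|\le Cp^4h^{-2},\qquad\|\ell_z''\|_I\le Cp^5h^{-5/2}.
\end{equation}
Consider the linear system for numbers $j_z$ given by
\begin{equation}\label{eq:system}
\tau j_z-\{L\}(z)=\{e\}(z)\quad\text{for all }z,\qquad L:=\sum_zj_z\ell_z .
\end{equation}
Multiply its equation at $z$ by $h^{d/2}p$, and set $X_z:=h^{d/2-1}p^3|j_z|$.
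By~\eqref{eq:lift} and Lemma~\ref{lem:trace}, we get $c_\tau X_z\le C\max_{z'}X_{z'}+C\rmax$.
For large $c_\tau$, the system therefore has a unique solution, and $\max_zX_z\le C\rmax/c_\tau$.

Let $w$ be continuous and zero for $x<0$, with $w''=\Pi g-L$ on each interval and $j_z(w)=j_z$.
Its distributional second derivative annihilates affine functions, since $g\perp\PP_1$, $q_I\ge1$, and $\int\ell_zv=v(z)$ for affine $v$.
Hence $w=0$ for $x>1$, and $w$ is a discrete function.
Test the scheme with a discrete $v$.
On each line parallel to the $x$-axis, the residual of $w$ is
\[
\sum_I\int_I(w''-g+L)v''+\sum_zj_z(v)\big(\{w''\}(z)-g(z)+\tau j_z\big),
\]
which vanishes by~\eqref{eq:system}.
There are no other contributions, so $w=u_\T$ by coercivity.

By~\eqref{eq:lift}, $L$ changes the element residual and the terms $R_F$ by at most $C\max_zX_z$.
The tangential terms vanish, and the penalty term contributes at most $Cc_\tau^{1/2}p_I^{-3/2}\max_zX_z$ to $\eta_I$.
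Consequently
\[
-Cc_\tau^{-1}\rmax\le\eta_I-\rho_I\le C(c_\tau^{-1}+p_I^{-1/2})\rmax. \qedhere
\]
\end{proof}

We also need three facts about Legendre expansions.
Set $\kappa_n:=2^{\mu-1/2}n^{-\mu}\|P_n^{(\mu)}\|_{(-1,1)}$.

\begin{lem}[Legendre expansions]\label{lem:leg}
Let $I\subset(0,1)$ be an interval with midpoint $x_I$, and let $n\ge4$.
\begin{enumerate}
\item[(i)] If $T$ is entire and $|T|\le\eps$ on $\{|z|\le2\}$, then its $j$th Legendre coefficient on $I$ is at most $C2^{-j}\eps$ in modulus.
Adding $T$ to $g$ changes $\rho_I$ by at most $C\eps$, whatever the degree.
\item[(ii)] If $q_I\in\{n-2,n-1\}$ and $e=aP_n+a'P_{n-1}$ in the reference variable of $I$, then
\[
\rho_I=(1+O(1/n))(a^2+a'^2)^{1/2}|I|^{d/2}\kappa_n,\qquad cn^{-1/2}\le\kappa_n\le Cn .
\]
\item[(iii)] Let $\lambda:=2^s|I|$ and $\zeta:=2^{s+1}x_I-1$.
The Legendre coefficients of indices $n$ and $n-1$ of $(P_n+tP_{n-1})(2^{s+1}x-1)$ on $I$ are $\lambda^n$ and $\lambda^{n-1}((2n-1)\zeta+t)$.
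\end{enumerate}
\end{lem}
\begin{proof}
For (i), note that in the reference variable $T$ is bounded by $\eps$ on the Bernstein ellipse of parameter $3$.
This gives the coefficient bound, and $\sum_j2^{-j}\|P_j^{(\mu)}\|_{(-1,1)}$ is finite.

For (ii), $P_n^{(\mu)}$ and $P_{n-1}^{(\mu)}$ are orthogonal by parity.
For $\mu=0,1,2$, the squared norm of $P_n^{(\mu)}$ is $2/(2n+1)$, $n(n+1)$ and $(n-1)n(n+1)(n+2)(n^2+n+3)/12$, respectively.

For (iii), substitute $2^{s+1}x-1=\lambda\xi+\zeta$ and compare the two highest powers of $\xi$.
The leading coefficients of $P_n$ and $P_{n-1}$ have ratio $(2n-1)/n$.
\end{proof}

\section{Failure of exponential convergence}\label{sec:lower}

\subsection{The horizon of a rule}
A practical rule splits an element when the Legendre coefficients near the current degree appear to have stopped decaying.
The next definition isolates this property.

\begin{definition}[Horizon]\label{def:horizon}
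Let $1\le k(n)<n$ be integers.
A \emph{profile} of index $n$ is a vector $(y_0,\dots,y_{k(n)})$ with $y_0=1$, $0\le y_1\le1$ and $|y_i|\le2^n$.
A slab $I$ \emph{carries} it if, for some $a\ne0$,
\[
|a_{n-i}(I)-ay_i|\le2^{-n}|a|\quad(0\le i\le k(n)),\qquad|a_j(I)|\le2^{-j}|a|\quad(j>n).
\]
A rule has \emph{horizon} $k$ if there are $\delta_0>0$ and, for every large $n$, a profile of index $n$ with the following property.
The rule never $p$-refines a slab carrying this profile both at $q_I=n-2$ and at $q_I=n-1$, provided that $|\eta_I-\rho_I|\le\delta_0\rho_I$ on both occasions.
If degree smoothing is used, we also require $y_1\ge t$ for some fixed $t>0$.
\end{definition}

As in Lemma~\ref{lem:leg}(ii), a slab that carries a profile satisfies
\begin{equation}\label{eq:plateau}
\rho_I=\begin{cases}\big((1+y_1^2)^{1/2}+o(1)\big)|a||I|^{d/2}\kappa_n&\text{if }q_I=n-2,\\(1+o(1))|a||I|^{d/2}\kappa_n&\text{if }q_I=n-1,\end{cases}
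\end{equation}
as $n\to\infty$.
We check the definition for the usual types of rules.

\smallskip
\paragraph*{\textbf{Error prediction and error ratios.}}
Choose $t\in(0,1]$ with $\gamma_p(1+t^2)<1$, and take the profile $(1,t)$.
By~\eqref{eq:plateau}, if $\delta_0$ is small, $p$-refinement at $q_I=n-2$ leaves $\eta_I^2$ above its prediction.
So the Melenk--Wohlmuth rule has horizon~$1$, with or without smoothing.
The same holds for a rule that splits when the local errors at degrees $p$ and $p-1$ have a ratio above a fixed $\gamma<1$, as in~\cite{GuiBabuska}.

\smallskip
\paragraph*{\textbf{Decay of the last coefficients.}}
Consider the conforming method, and a rule that fits $Ce^{-\omega j}$ by least squares to the logarithms of the moduli of the last $k$ Legendre coefficients of $u_\T$, where $2\le k\le n/2$.
It splits if $\omega$ is below a fixed positive threshold.
This is the test of~\cite{Mav}; the usual choice is $k=4$~\cite{MM}.
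Take for $y_1,\dots,y_k$ the $k$ highest Legendre coefficients of $\big(\sum_{i<k}P_{n-1+m-i}\big)^{(m)}$, normalised by $y_1=1$.
They are polynomially bounded in $n$.
At $q_I=n-1$, the last $k$ coefficients of $u_\T$ depend only on $a_{n-1}(I),\dots,a_{n-k}(I)$, by Lemma~\ref{lem:1d} and the identity $(2j+1)P_j=P_{j+1}'-P_{j-1}'$.
They are therefore equal up to factors $1+o(1)$, and $\omega=o(1)$.
The rule has horizon $k$, with or without smoothing.

\smallskip
\paragraph*{\textbf{Competition.}}
Consider a rule that takes whichever refinement reduces the local error $\|e\|_I^2$ more, as in~\cite[Section~1.1]{CNSV}, possibly per added degree of freedom.
Take the profile $(1,0)$.
At $q_I=n-2$, raising the degree removes an exponentially small fraction of the error.
Splitting removes all but an exponentially small fraction, by Lemma~\ref{lem:leg}(iii).
Without smoothing, the rule has horizon $1$.

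\subsection{Construction of the load}\label{sec:load}
Let a rule have horizon $k$, with $\limsup k(n)/n<1$.
Choose a large integer $n_0$, and let $n_s$ be the least admissible index $n$ with $n-k(n)>n_{s-1}$.
In particular, $n_s\ge n_{s-1}+2$.
Let $B_s:=(0,2^{-s})$, let $y^{(s)}$ be the profile of index $n_s$, and define
\[
\phi_s(z):=\sum_{i=0}^{k(n_s)}y_i^{(s)}P_{n_s-i}(2^{s+1}z-1),\qquad c_s:=c_{s-1}2^{-30(s+1)n_s},
\]
with any $c_0>0$.
Given a polynomial $g_0$ of degree less than $n_0-k(n_0)$, we set
\begin{equation}\label{eq:g}
g:=g_0+\sum_{s\ge0}c_s\phi_s,\qquad f:=(-1)^mg^{(m)} .
\end{equation}
We tacitly subtract from $g$ its projection onto $\PP_{m-1}$, which affects neither $f$ nor $e$.

Since $|P_j(\xi)|\le(2|\xi|+1)^j$ for complex $\xi$, we have $|\phi_s|\le(2^{s+5}R)^{n_s}$ on $\{|z|\le R\}$ for $R\ge2$.
Hence $g$ is entire, and its tails $T_s:=\sum_{r>s}c_r\phi_r$ satisfy
\begin{equation}\label{eq:tail}
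|T_s|\le\tfrac12\eps_s\quad\text{on }\{|z|\le2\},\qquad\eps_s:=c_s2^{-20(s+1)n_s}.
\end{equation}
The terms of~\eqref{eq:g} before $c_s\phi_s$ have degree less than $n_s-k(n_s)$.
For large $n_0$, Lemma~\ref{lem:leg}(i) thus shows that
\begin{equation}\label{eq:carry}
B_s\text{ carries }y^{(s)}\text{ with }a=c_s,\qquad\text{and}\qquad\rho_I\le C\eps_s\ \text{ whenever }q_I\ge n_s .
\end{equation}
We set $E_s:=c_s2^{-sd/2}\kappa_{n_s}$.
From now on, $o(1)$ tends to zero as $n_0\to\infty$, uniformly in $s$.

\begin{lem}[An unresolved boundary slab]\label{lem:low}
Suppose that $B_s$ is a slab of $\T$ and has reduced degree less than $n_s$.
Then $N\ge2^{(d-1)s}$, and
\[
\rho_{B_s}\ge c\,c_s2^{-sd/2}n_s^{-3},\qquad\|u-u_\T\|\ge\exp\big(-C_0(s+1)^2n_s\big),
\]
where $c$ is independent of $n_0$ and $c_0$, and $C_0$ depends only on $c_0$.
\end{lem}
\begin{proof}
The slab contains $2^{(d-1)s}$ cubes.
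On it, $\partial_1^mu_\T$ has degree less than $n_s$ in $x$, and $|a_{n_s}(B_s)|\ge c_s/2$.
Therefore
\[
\|u-u_\T\|\ge\|e\|_{B_s}\ge\tfrac12c_s2^{-s/2}(2n_s+1)^{-1/2}.
\]
The definition of $c_s$ gives the error bound.
The bound on $\rho_{B_s}$ follows from the Poincar\'e inequality $\|e\|_I\le C|I|^m\|e^{(m)}\|_I$.
\end{proof}

\subsection{A lower bound for general rules}

\begin{thm}[Rules with a short horizon]\label{thm:general}
Consider the loop of Section~\ref{sec:loop} with any of \textup{(M1)--(M3)}, any marking parameter $\sigma$, and any uniform initial mesh and degree.
Let the rule have horizon $k$, with $\limsup k(n)/n<1$.
In \textup{(M3)}, let $c_\tau$ be large enough in terms of $\sigma$ and the rule.
Then there is an entire load with the following properties.
\begin{enumerate}
\item[(i)] If $k$ is bounded, then
\[
\|u-u_\ell\|\ge\exp(-C\log^3N_\ell)\qquad\text{for all }\ell ,
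\]
whereas the conforming $p$-version on one element has error at most $C\exp(-cN^{3/d})$.
\item[(ii)] If $\alpha>0$ and $\limsup k(n)/n<1-2^{-(d-1)\alpha}$, then
\[
\inf_\ell\ \exp(bN_\ell^\alpha)\,\|u-u_\ell\|>0\qquad\text{for every }b>0 .
\]
In particular, if $k(n)=o(n)$, no bound $C\exp(-bN_\ell^\alpha)$ holds for any $\alpha,b>0$.
\end{enumerate}
\end{thm}
\begin{proof}
Take the load~\eqref{eq:g}.
Choose $\delta\le\sigma\min(\frac14,\frac{\delta_0}2)$.
If smoothing is used, require also $6\delta/\sigma<(1+t^2)^{1/2}-1$.
Let $n_0-2$ exceed both $p_*$ and the initial degree.

If a slab $I$ with $p_I\ge p_*$ is marked, then~\eqref{eq:dom2} gives $\rho_I\ge(\sigma(1-\delta)-\delta)\rmax$.
Hence
\begin{equation}\label{eq:marked}
\rho_I\ge\tfrac\sigma2\rmax\qquad\text{and}\qquad|\eta_I-\rho_I|\le\delta_0\rho_I .
\end{equation}
At a given step, let $B=B_s$ be the slab touching $x=0$, and let $n=n_s$.
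We claim that, at every step,
\begin{enumerate}
\item[(a)] all reduced degrees are at most $n$;
\item[(b)] $q_B\le n-1$;
\item[(c)] if $q_B=n-1$, then $B$ reached this degree by a $p$-refinement made by the rule.
\end{enumerate}
This holds initially.
We assume it at one step and prove it at the next.

\smallskip
\paragraph*{\textbf{No degree exceeds $n$.}}
By (b) and Lemma~\ref{lem:low}, $\rmax\ge c\,c_s2^{-sd/2}n^{-3}$.
A slab with $q_I=n$ has $\rho_I\le C\eps_s=o(1)\rmax$ by~\eqref{eq:carry}.
By~\eqref{eq:marked}, it is not marked.
Closure and smoothing do not increase the largest degree, so all reduced degrees are at most $n$ after the step.

If $B$ is split, the new boundary slab is $B_{s+1}$, and $n\le n_{s+1}-2$ gives (a)--(c).
Suppose from now on that $B$ is not split.

\smallskip
\paragraph*{\textbf{The boundary slab does not reach $n$.}}
Smoothing cannot raise $q_B$ to $n$, as this would require a neighbour of reduced degree $n+1$.
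Suppose that the rule does so.
By (c), it has then $p$-refined $B$ both at $n-2$ and at $n-1$.
In view of~\eqref{eq:carry} and~\eqref{eq:marked}, this contradicts Definition~\ref{def:horizon}.
So (b) persists.

\smallskip
\paragraph*{\textbf{Smoothing does not skip the degree $n-2$.}}
Suppose that smoothing raises $q_B$ to $n-1$.
Then the neighbour of $B$ has reduced degree $n$ after the step.
The mesh was already smooth before the step, so this neighbour $J$ has just been $p$-refined at $q_J=n-1$, while $B$ had $q_B=n-2$ and was not marked.

The partition is dyadic, so $|J|\le|B|$.
Lemma~\ref{lem:leg} and~\eqref{eq:plateau} give
\[
\rho_J\le(1+o(1))E_s,\qquad\rho_B\ge\big((1+t^2)^{1/2}-o(1)\big)E_s .
\]
Since $J$ is marked, $\rmax\le2\rho_J/\sigma\le3E_s/\sigma$.
By~\eqref{eq:dom2},
\[
\eta_B-\eta_J\ge\big((1+t^2)^{1/2}-1-6\delta/\sigma-o(1)\big)E_s>0 .
\]
So $B$ was marked, a contradiction.
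This proves (c) and the claim.

\smallskip
\paragraph*{\textbf{The rates.}}
By (b), Lemma~\ref{lem:low} applies at every step.
If $k$ is bounded, then $n_s\asymp s+1$, and $s+1\le C\log N_\ell$ gives the lower bound in (i).
On one element of reduced degree at least $n_s$, the error is at most $\eps_s\le C\exp(-cs^3)$.
This proves the rest of (i).

For (ii), choose $\theta<1-2^{-(d-1)\alpha}$ with $k(n)\le\theta n$ for all large $n$.
The minimality of $n_s$ gives $(1-\theta)(n_s-1)\le n_{s-1}$ for large $s$, so that $n_s\le C(1-\theta)^{-s}$.
Thus $(s+1)^2n_s/2^{(d-1)\alpha s}\to0$ as $s\to\infty$, and Lemma~\ref{lem:low} concludes the proof.
\end{proof}

\begin{remark}[The classical exponents]
By (ii), a rule cannot guarantee the exponent $1/3$ in two dimensions, or $1/5$ in three, if it has a horizon $k(n)\le n/5$.
\end{remark}

The load~\eqref{eq:g} is very lacunary, but the behaviour it produces is typical in the topological sense.
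Equip the real entire functions of one variable with the topology of locally uniform convergence.
They form a complete metrisable space.

\begin{cor}[Generic failure]\label{cor:baire}
In the setting of Theorem~\ref{thm:general}, let $k(n)=o(n)$.
For all $f$ in a dense $G_\delta$ set of entire functions of $x$,
\[
\sup_\ell\ \exp(bN_\ell^\alpha)\,\|u-u_\ell\|=\infty\qquad\text{for all }\alpha,b>0 .
\]
\end{cor}
\begin{proof}
For $j\in\mathbb N$, let $O_j$ be the set of loads for which $\|u-u_\ell\|>j\exp(-N_\ell^{1/j})$ at some step.
By Baire's theorem, it suffices to show that the interior of $O_j$ is dense.
The loads~\eqref{eq:g} are dense, because $g_0$ is an arbitrary polynomial and $c_0$ is arbitrarily small.
Fix one of them.
Choose $S$ larger than the initial level and so large that
\[
\exp(-C_0(S+1)^2n_S)>j\exp(-2^{S/j}).
\]
Add to $g$ an entire function bounded by $\eps_S/2$ on $\{|z|\le2\}$.
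The resulting loads form a neighbourhood of $f$.
For $s\le S$, their tails are bounded by $\eps_s$, and this is all that the previous proof used about the tails.
So Lemma~\ref{lem:low} applies as long as the boundary slab has level at most $S$.
If it reaches level $S$, the load lies in $O_j$ by the choice of $S$.
Otherwise the error is bounded away from zero while $N_\ell\to\infty$, and again the load lies in $O_j$.
\end{proof}

\subsection{The Melenk--Wohlmuth algorithm}
The original algorithm~\cite{MW} compares the squared indicators with their mean, not with their maximum.
A slab may then be marked only because of its neighbour's error, and~\eqref{eq:marked} fails.
We cover this case by following the algorithm step by step.

A \emph{threshold marking} with parameter $\theta\in(0,1]$ marks the set $\{K:\eta_K\ge\bar\eta\}$, where $\bar\eta$ may be chosen anew at each step, subject to
\begin{equation}\label{eq:threshold}
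\frac{\theta}{\#\T}\sum_K\eta_K^2\le\bar\eta^2\le\max_K\eta_K^2 .
\end{equation}
This includes mean value marking and maximum marking.
It also includes D\"orfler marking of the smallest such set that carries a fraction $1-\theta>0$ of $\sum_K\eta_K^2$.

\begin{thm}[The rate of the Melenk--Wohlmuth algorithm]\label{thm:MW}
Let $\gamma_h>1$, $\gamma_p\in(0,1)$ and $\theta\in(0,1]$.
Consider \textup{(M1)} or \textup{(M2)} with the rule~\eqref{eq:MW}, without smoothing, started on one element of any degree with $\pi=\infty$.
There is an entire load such that, for every threshold marking with parameter $\theta$ and all $\ell$,
\[
\exp(-C\log^3N_\ell)\le\|u-u_\ell\|\le C\exp(-c\log^3N_\ell).
\]
\end{thm}
\begin{proof}
Use~\eqref{eq:g} with the profile $(1,t)$, where $\gamma_p(1+t^2)<1$, so that $n_s=n_0+2s$.
Let $q_0$ be the initial reduced degree.
Take $c_0=1$ and
\[
g_0:=\sum_{j=q_0+1}^{n_0-2}\Lambda^{n_0-j}P_j(2x-1),
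\]
with first $n_0$ and then $\Lambda$ large.
On one element, the indicator at reduced degree $q\le n_0-3$ is comparable to $\Lambda^{n_0-q-1}$.
At $q=n_0-2$ it is independent of $\Lambda$.
So the element is $p$-refined up to $q=n_0-2$, and then $\pi\ge c\Lambda^2$.

Let $I_j:=(2^{-j},2^{1-j})$.
We say that \emph{stage $s$ begins} when, with $n=n_s$,
\begin{enumerate}
\item[(S1)] the slabs are $I_1,\dots,I_s$ and $B_s$;
\item[(S2)] all reduced degrees are at least $n-2$, with equality on $B_s$ and, if $s\ge1$, on $I_s$;
\item[(S3)] each prediction exceeds every squared indicator of every layered mesh whose reduced degrees are all at least $n-2$.
\end{enumerate}
We have just seen that stage $0$ begins.
We show that stage $s$ leads to stage $s+1$.
By (S3), the first marking of each of the slabs in (S1) results in $p$-refinement.

Call a slab \emph{resolved} if $q_I\ge n$; then $\rho_I\le C\eps_s$.
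With $\lambda=2^s|I|$, Lemma~\ref{lem:leg} gives
\begin{equation}\label{eq:sizes}
\rho_I=(1+o(1))\lambda^{n+d/2}E_s\ \text{ if }q_I=n-1,\qquad\rho_{I_j}\asymp n\lambda^{n+d/2}E_s\ \text{ if }q_{I_j}=n-2 .
\end{equation}
Indeed, $\zeta=3\lambda-1$ on $I_j$, so the ratio of the coefficients of $\phi_s$ of indices $n-1$ and $n$ lies between $3n$ and $6n$.

Only $B_s$ will be split during the stage, so $\#\T\le10\cdot2^{(d-1)s}\le10\cdot2^n$.
A slab of width at most $2^{1-s}$ contains at least $\#\T/40$ cubes.
By~\eqref{eq:threshold},
\begin{equation}\label{eq:bar}
\bar\eta^2\ge\tfrac\theta{10}2^{-n}\rmax^2,\qquad\text{and}\qquad\bar\eta^2\ge\tfrac\theta{40}\rmax^2\ \text{ if such a slab attains }\rmax .
\end{equation}

\smallskip
\paragraph*{\textbf{The sweep towards the boundary.}}
If $s\ge1$, call the widest unresolved slab among $I_1,\dots,I_s$ the \emph{leader}.
The sweep lasts until $I_s$ has been $p$-refined once.
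By~\eqref{eq:sizes}, the leader attains $\rmax$ and every other slab has $\rho_I\le Cn2^{-n}\rmax$.
The one exception is $B_s$ when the leader is $I_s$; then $\rho_{B_s}\le C\rmax/n$.

By~\eqref{eq:dom1} and~\eqref{eq:bar}, the leader is marked, and the only other slabs that can be marked are its neighbours.
These have $\eta^2\le C\rmax^2/n$, so they are not marked when the leader is $I_{s-1}$ or $I_s$.
In particular, $I_s$ is marked for the first time as the leader, and $B_s$ is not marked during the sweep.

We check that each repeated marking of a slab $J$ during the sweep results in $p$-refinement.
Use primes for the values at its previous marking, so that $\pi_J=\gamma_p\eta_J'^2$ and $\eta_J'\ge\bar\eta'\ge c2^{-n/2}\rmax'$.
If the leader has changed since then, we have $\eta_J\le Cn2^{-n}\rmax'=o(1)\eta_J'$.

Otherwise the leader has passed from $n-2$ to $n-1$.
Apart from the tail $T_s$, the function $e$ on the leader has changed from $a'P_{n-1}+aP_n$ to $aP_n$, where $a'\ge3na>0$.
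Its contribution to each term of $\eta_J$ has thus been multiplied by at most $C/n$; note that the face weights do not increase.
The tail and the other slabs contribute at most $Cn2^{-n}\rmax'$ on both occasions.
Again $\eta_J=o(1)\eta_J'$.
In both cases, $\eta_J^2<\pi_J$.

\smallskip
\paragraph*{\textbf{The wrong decision.}}
The unresolved slabs are now $B_s$, at $n-2$, and, if $s\ge1$, the slab $I_s$, at $n-1$ with $\pi_{I_s}\ge cn^2E_s^2$.
For the rest of the stage, the second bound in~\eqref{eq:bar} applies.
By~\eqref{eq:dom1}, every marked slab then satisfies $\rho_I\ge c\rmax$ and $\eta_I=(1+o(1))\rho_I$.
In particular, no resolved slab is marked.

The largest indicator is $\eta_{B_s}=((1+t^2)^{1/2}+o(1))E_s$.
So $B_s$ is marked and $p$-refined, and its prediction becomes $(\gamma_p(1+t^2)+o(1))E_s^2$.
At its next marking, $\eta_{B_s}^2=(1+o(1))E_s^2$ exceeds this prediction, and $B_s$ is split.
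The slab $I_s$ is $p$-refined at its next marking.
No closure is needed.

The children of $B_s$ are $B_{s+1}$ and $I_{s+1}$, with reduced degree $n-1$.
By~\eqref{eq:MW} and~\eqref{eq:sizes}, each has
\[
\pi=(\gamma_h+o(1))2^{-d}4^{-n}E_s^2\qquad\text{and}\qquad\rho^2=(1+o(1))2^{-d}4^{-n}E_s^2 .
\]
As $\gamma_h>1$, each is $p$-refined when marked, and is then resolved.
Every step marks an unresolved slab, so all slabs are eventually resolved.

Now (S1) and (S2) hold for $s+1$, since $n_{s+1}-2=n$.
Each prediction either is unchanged since the stage began, or is at least $\gamma_p\bar\eta^2\ge c\,8^{-n}E_s^2$ for a threshold $\bar\eta$ of this stage.
All indicators on meshes with reduced degrees at least $n$ are at most $C\eps_s$, by~\eqref{eq:carry} and~\eqref{eq:dom1}.
Since $\eps_s^2=o(1)8^{-n}E_s^2$, property (S3) holds for $s+1$.

\smallskip
\paragraph*{\textbf{The rate.}}
Stage $s$ has at most $2s+5$ steps, so its degrees are at most $C(s+1)^2$.
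Hence $\log N_\ell\asymp s+1$ during stage $s$.
Lemma~\ref{lem:low} applies to $B_s$ or $B_{s+1}$ and gives the lower bound.
For $s\ge1$, all reduced degrees are at least $n_{s-1}$.
So the error is at most $\eps_{s-1}\le C\exp(-cs^3)$, which gives the upper bound.
\end{proof}

\begin{remark}[Projected loads]
For $m=1$, the estimator in~\cite{MW} replaces $f$ in the element residual by its projection onto degree $p_K-1$.
Theorem~\ref{thm:MW} remains true for this version.
In Lemma~\ref{lem:trace} one can take $\deg\chi\le p-1$ for $p\ge2$, so~\eqref{eq:dom1} persists.
In Lemma~\ref{lem:leg}(ii), the projection changes $\rho_I$ only by a factor $1+o(1)$.
The initial $p$-refinements are unaffected.
\end{remark}

\subsection{Scale invariant rules}
Some rules fit the decay of \emph{all} the Legendre coefficients; see~\cite{HS,EM}.
Theorem~\ref{thm:general} need not apply to them, but they are exposed to self-similarity.
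Call a rule \emph{scale invariant} if its decision on $K$ depends only on $p_K$ and on the pair $(u,u_\T)|_K$, pulled back to the unit cube and taken up to a common nonzero factor.

\begin{prop}[Algebraic convergence for a monomial]\label{prop:scale}
Let $u=x^n$, with its constant Dirichlet values imposed on $\Gamma$.
Consider \textup{(M1)} or \textup{(M2)} with any threshold marking, without smoothing, and with initial degree $p<n$.
If a scale invariant rule splits the one-element mesh of degree $p$, then
\[
\|u-u_\ell\|\ge cN_\ell^{-(n-m+1/2)/(d-1)}\qquad\text{for all }\ell .
\]
\end{prop}
\begin{proof}
Lemma~\ref{lem:1d} holds with these boundary values.
Let $U$ be the solution on one element.
On a slab $(0,h)$ of degree $p$, we have $u_\T(x)=h^nU(x/h)$ and $u(x)=h^n(x/h)^n$.
So the rule splits this slab whenever it is marked, and the boundary slab keeps the degree $p$ forever.
The error on it is $ch^{n-m+1/2}$, and $N_\ell\ge h^{1-d}$.
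\end{proof}

For example, let $m=1$ and $p\ge2$.
As $n\to\infty$, $U$ tends to $\frac12(P_p+P_{p-1})(2x-1)$.
Its Legendre coefficients of index $j\le p-2$ agree with those of $x^n$, which are asymptotic to $(2j+1)/n$.
A least squares fit to the logarithms of all the coefficients therefore reports growth when $n$ is large, and the hypothesis of the proposition holds.

\section{Exponential convergence in one dimension and for harmonic functions}\label{sec:positive}

We now show that the Melenk--Wohlmuth rule does converge exponentially when the derivatives of the solution vanish only at isolated points, in the following setting.

Let $d\in\{1,2\}$, identify $\mathbb R^2$ with $\mathbb C$, and let $\Omega$ be a bounded Lipschitz domain that is a union of unit cubes.
Let $S\subset\overline\Omega$ be finite, set $\delta(z):=\min(1,\operatorname{dist}(z,S))$, and write $D(z,R)$ for a complex disc.
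We consider functions $G:\Omega\setminus S\to\mathbb C$ with the following property, for some $\kappa\in(0,1)$, $\beta\in(0,d/2]$ and $C_G>0$:
\begin{equation}\label{eq:class}
\begin{gathered}
\text{for each }z\in\Omega\setminus S,\ G\text{ extends holomorphically from }\Omega\cap D(z,\kappa\delta(z))\\
\text{to }D(z,\kappa\delta(z)),\text{ and there }|G|\le C_G\,\delta(z)^{\beta-d/2}.
\end{gathered}
\end{equation}
Let $\EE_q(K)$ be the $L^2(K)$ distance of $G$ from the complex-valued polynomials of total degree $q$ in the real coordinates.
We use the indicators $\eta_K:=\EE_{q_K}(K)$.

For $d=1$ and $G=u^{(m)}$, these are the exact local errors of the Galerkin method, by Lemma~\ref{lem:1d}.
For $d=2$, $u=\operatorname{Re}F$ and $G=F^{(m)}$, they are, up to a fixed factor, the local best approximation errors of $D^mu$.
The solution $\operatorname{Im}z^{4/3}$ of the L-shaped benchmark in~\cite{DMS} satisfies~\eqref{eq:class} with $m=2$ and $\beta=1/3$.

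\begin{lem}[Correct decisions]\label{lem:flat}
There is $\omega>0$, depending only on $\gamma_h$ and $\gamma_p$, with the following property.
Let $K$ be a cube of side $h$ with parent $K^+$, let $z_0\in\overline K$ and let $r\ge1$.
Suppose that $G$ is holomorphic on $D(z_0,16h)$, that $G^{(r)}(z_0)\ne0$, and that $|G^{(r)}/G^{(r)}(z_0)-1|\le\omega$ on this disc.
Then
\begin{equation}\label{eq:good}
\EE_r(K)^2<\gamma_p\,\EE_{r-1}(K)^2\qquad\text{and}\qquad\EE_{r-1}(K)^2<\gamma_h2^{-d}4^{-r}\EE_{r-1}(K^+)^2 .
\end{equation}
\end{lem}
\begin{proof}
Let $K'\in\{K,K^+\}$ have side $h'$.
By Rodrigues' formula, the coefficient of $G$ with multi-index $\nu$ in the orthonormal Legendre basis of $K'$ equals $w_\nu h'^{|\nu|+d/2}$ times a weighted mean of $\partial^\nu G$ over $K'$.
The weight is nonnegative, and
\[
w_\nu=\prod_{l=1}^d\frac{\nu_l!}{(2\nu_l)!\sqrt{2\nu_l+1}} .
\]
By holomorphy, $\partial^\nu G$ is a constant of modulus one times $G^{(|\nu|)}$.

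Set $W_j^2:=\sum_{|\nu|=j}w_\nu^2$.
If $|\nu|=j+1$, lowering the largest entry of $\nu$ by one multiplies $w_\nu$ by at least $j+1$.
Hence $W_{j+1}\le\sqrt2\,W_j/(j+1)$, and $W_{r+i}\le2^{i/2}W_r/i!$.

Let $A:=|G^{(r)}(z_0)|W_rh'^{r+d/2}$.
The Legendre component of $G$ of total degree $r$ has norm between $(1-\omega)A$ and $(1+\omega)A$.
Since $K^+\subset D(z_0,3h)$, Cauchy's estimate gives $|G^{(r+i)}|\le i!\,\omega|G^{(r)}(z_0)|(13h)^{-i}$ on $K^+$ for $i\ge1$.
So the component of degree $r+i$ has norm at most $2^{-i}\omega A$.
Therefore $\EE_r(K')\le\omega A$ and $|\EE_{r-1}(K')-A|\le2\omega A$.
The value of $A$ for $K^+$ is $2^{r+d/2}$ times that for $K$, and~\eqref{eq:good} follows for small $\omega$.
\end{proof}

\begin{thm}[Exponential convergence]\label{thm:positive}
Let $G$ satisfy~\eqref{eq:class}, and let $\gamma_h>1$, $\gamma_p\in(0,1)$ and $\sigma\in(0,1]$.
Run the loop of Section~\ref{sec:loop} with the indicators $\EE_{q_K}(K)$ and the rule~\eqref{eq:MW}, without smoothing and with arbitrary initial predictions.
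Stop if all indicators vanish.
Then there are $C,b>0$ such that
\[
\Big(\sum_{K\in\T_\ell}\eta_K^2\Big)^{1/2}\le C\exp\big(-bN_\ell^{1/(2d+5)}\big)\qquad\text{for all }\ell .
\]
\end{thm}
\begin{proof}
Let $\eps>0$ be the largest indicator on $\T_\ell$, and set $L:=2+|\log\eps|$.
Indicators do not increase under refinement, so every cube marked before step $\ell$ had $\eta_K\ge\sigma\eps$.

\smallskip
\paragraph*{\textbf{Levels and degrees.}}
By~\eqref{eq:class}, $\eta_K\le\|G\|_K\le Ch_K^\beta$.
So all levels are at most $CL$.
Follow a cube and its ancestors.
Each $p$-refinement, except the first on each cube, requires the squared indicator to have fallen by the factor $\gamma_p$ since the previous marking.
So all degrees are at most $CL$ as well.

\smallskip
\paragraph*{\textbf{Small cubes are split only near zeros.}}
Let $K$ be a non-initial cube, of side $h$ and centre $z_K$, that the rule has split.
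By~\eqref{eq:MW}, one of the inequalities~\eqref{eq:good} fails for some $r\in\{q_K,q_K+1\}$, and $\EE_{r-1}(K)\ge\sigma\eps$.

Set $\Lambda:=C_1L$, where $C_1\ge16$ is chosen below.
Call $K$ \emph{small} if $\Lambda h\le\kappa\delta(z_K)/200$.
There are at most $C\Lambda^d$ cubes on each level that are not small.
The centres of the small cubes satisfy $\delta(z_K)\ge h\ge e^{-CL}$.
They are therefore covered by $CL$ discs $D(w,R_w/100)$, with $w\in\Omega$ and $R_w:=\kappa\delta(w)$.

Let $K$ be small with $z_K\in D(w,R_w/100)$, so that $\Lambda h\le R_w/100$.
Set $H:=G^{(r)}/r!$.
Cauchy's estimate gives
\[
|H|\le M:=C_G\,\delta(w)^{-d/2}(2/R_w)^r\qquad\text{on }D(w,R_w/2).
\]
Let $z_0$ maximise $|H|$ on $\overline K$.
Taylor's formula gives $\sigma\eps\le\EE_{r-1}(K)\le h^{r+d/2}|H(z_0)|$.
Hence
\begin{equation}\label{eq:ratio}
M/|H(z_0)|\le C_G/(\sigma\eps)\le e^{C_2L},
\end{equation}
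with $C_2$ independent of $C_1$.

Suppose that $H$ has no zero in $D(z_0,\Lambda h)$.
There $\log(H/H(z_0))$ is holomorphic, with real part at most $C_2L$.
By the Borel--Carath\'eodory inequality~\cite{Titchmarsh}, its modulus on $D(z_0,16h)$ is at most $32C_2L/(\Lambda-16)$.
For large $C_1$, Lemma~\ref{lem:flat} then gives both inequalities~\eqref{eq:good}, a contradiction.
So $H$ has a zero within distance $\Lambda h$ of $K$, and this zero lies in $D(w,3R_w/100)$.

\smallskip
\paragraph*{\textbf{Counting.}}
Fix a pair $(w,r)$ that occurs for some small cube split by the rule.
By~\eqref{eq:ratio} and Jensen's formula on $D(z_0,R_w/4)$, the function $H$ has at most $CL$ zeros in $D(z_0,R_w/8)$.
This disc contains $D(w,3R_w/100)$.
Each zero accounts for at most $C\Lambda^d$ cubes on each level.
There are at most $CL$ values of $w$, $CL$ values of $r$, and $CL$ levels.
So the rule has split at most $CL^{d+4}$ cubes.

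A cube of side $h$ split by the closure lies within distance $Ch$ of a smaller cube split by the rule.
Each split made by the rule thus causes a bounded number of further splits on each level.
Hence $\#\T_\ell\le CL^{d+5}$ and $N_\ell\le CL^{2d+5}$.
The total error is at most $(\#\T_\ell)^{1/2}\eps\le CL^{(d+5)/2}e^{-L}$, and the assertion follows.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For the usual $hp$-decision rules with isotropic refinement and no coarsening, exponential convergence is not a consequence of analyticity in two and three dimensions.
It fails for second- and fourth-order problems with entire solutions, and the adaptive algorithm can need exponentially more degrees of freedom than a single element.
The failure persists with exact local errors, so $p$-robust estimators alone cannot remove it.
On the other hand, with exact local approximation errors, the Melenk--Wohlmuth rule converges exponentially on univariate and planar harmonic problems, which include the customary benchmarks.

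A general exponential convergence theorem must therefore use an ingredient excluded here, such as coarsening, anisotropic refinement, or a decision based on a number of modes proportional to the degree together with protection against self-similarity.
We do not know whether the power $3$ of the logarithm in Theorem~\ref{thm:MW} is the worst possible.
We make no claim that the exponent in Theorem~\ref{thm:positive} is sharp, and its extension to Galerkin solutions with residual indicators in the plane is open.

\end{document}
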